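# Transition threshold for Couette flow in three-dimensional magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Couette flow of the incompressible MHD system on $\mathbb T\times\mathbb R^2$ in a uniform magnetic field $\beta(\sigma,0,1)$ at high Reynolds number. The strength $\beta\neq0$, the slope $\sigma\in\mathbb R$ and the magnetic Prandtl number are arbitrary. We prove global stability, inviscid damping and enhanced dissipation for perturbations of size $\mathrm{Re}^{-1/2}$, up to a logarithm. The size is measured in a Sobolev norm with low-frequency conditions on the streamwise average and on one component of the magnetic field. Localized velocity perturbations of this size are admissible. For general perturbations of both fields in $H^4\cap W^{4,1}$ we obtain every exponent larger than $2/3$. For equal viscosity and resistivity we show that the exponent $1/2$ in our estimate cannot be lowered. As in the work of Li, Sun, Wang, Wei and Zhang on rotating fluids, the unbounded spanwise direction yields space-time bounds, here with a bilinear estimate for Alfvén waves in place of the Strichartz estimate.

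## 1 Introduction

We consider the system

$$
\begin{cases}
\partial_t v+v\cdot\nabla v-H\cdot\nabla H-\nu\Delta v+\nabla P=0,\\
\partial_t H+v\cdot\nabla H-H\cdot\nabla v-\mu\Delta H=0,\\
\operatorname{div}v=\operatorname{div}H=0,
\end{cases}\tag{1.1}
$$

for $(x_1,y,z)\in\mathbb T\times\mathbb R^2$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. The viscosity is $\nu=\mathrm{Re}^{-1}\in(0,1]$. The resistivity is $\mu=\nu/\mathrm{Pm}$, with $\mathrm{Pm}>0$ fixed. The system has the steady states

$$\bar v=(y,0,0),\qquad \bar H=\beta(\sigma,0,1),\qquad \beta\ne0,\quad\sigma\in\mathbb R .$$

Put $\partial_H=\bar H\cdot\nabla$. The divergence-free perturbations $u=v-\bar v$ and $b=H-\bar H$ satisfy

$$
\begin{cases}
\partial_tu+y\partial_{x_1}u+u^2e_1-\partial_Hb-\nu\Delta u+\nabla P=-u\cdot\nabla u+b\cdot\nabla b,\\
\partial_tb+y\partial_{x_1}b-b^2e_1-\partial_Hu-\mu\Delta b=-u\cdot\nabla b+b\cdot\nabla u,
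\end{cases}\tag{1.2}
$$

with data $(u_{in},b_{in})$. Superscripts denote components. We write $f_0=\mathbb P_0f$ for the average in $x_1$ (the zero mode), $f_{\ne}=f-f_0$, and $u_0^\perp=(u_0^2,u_0^3)$.

### 1.1 Background and known results

The transition threshold problem goes back to Trefethen et al. [15]. It asks for the smallest $\gamma$ such that perturbations of size $\nu^\gamma$, in a given norm, remain under control. For the three-dimensional Navier–Stokes equations on $\mathbb T\times\mathbb R\times\mathbb T$, Bedrossian, Germain and Masmoudi [2] proved $\gamma\le3/2$ in Sobolev spaces, and Wei and Zhang [17] proved $\gamma\le1$. The exponent $1$ reflects the lift-up effect, which amplifies $u_0^1$ by a factor $\nu^{-1}$.

Waves can suppress this effect. Coti Zelati, Del Zotto and Widmayer obtained exponents below $1$ for stratified and for rotating fluids [5, 6]. For rotating fluids, Li, Sun, Wang, Wei and Zhang [11] reached every $\gamma>2/3$ on $\mathbb T\times\mathbb R^2$. They treat the zero modes as a single wave system, prove Strichartz estimates for it, and use the fact that each transport term contains a well-behaved factor. Chen and Zhang [4] applied this method to stratified fluids.

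For (1.2), the results known to us concern $\mathbb T\times\mathbb R\times\mathbb T$, and they depend on the direction of the field.

- Liss [13] proved $\gamma\le1$ for a strong field with Diophantine $\sigma$ and $\mu=\nu$. For general $\sigma$ he obtained $\gamma\le4/3$.
- Rao, Zhang and Zi [14] extended these results to $\mu\ne\nu$.
- Wang, Xu and Zhang [16] proved $\gamma\le1$ for a strong field with rational $\sigma$. Their estimates allow a $\nu^{-1/3}$ amplification of the magnetic field, caused by the modes annihilated by $\partial_H$.
- For a spanwise field, Knobel studied nonlinear transient growth (see the account in [18]). Exponents in the range $[5/6,1]$ have been reported for that regime (see [12]).

These works leave open whether a field of arbitrary slope and strength brings the threshold below the hydrodynamic exponent $1$, and by how much. We address this question when the spanwise direction is unbounded. In this setting no Diophantine condition can help, since the symbol of $\partial_H$ has zeros at every streamwise frequency.

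Without shear and for weighted data, the separation of counter-propagating Alfvén waves is a classical source of stability [1, 3, 9]. Jiang, Ren and Zhou [10] express it as a bilinear estimate by means of a div-curl lemma. Our Lemma 4.2 is a version of such an estimate that allows shear and diffusion. Its proof uses an interaction functional of Glimm type [8].

### 1.2 Main results

Let $(U,B)(t,x,y,z)=(u,b)(t,x+ty,y,z)$ and $\Lambda=\ln(e+\nu^{-1})$. Fix an integer $s\ge3$ and set

$$
\varepsilon=\|(u_{in},b_{in})\|_{H^{s+1}}+\big\||\nabla|^{-3/4}(u_{in,0}^\perp,b_{in,0}^\perp)\big\|_{L^2}+\big\|(|\partial_H|+\nu^{1/3})^{-1}b^2_{in,\ne}\big\|_{H^s}.\tag{1.3}
$$

**Theorem 1.1 (Nonlinear stability).** *There are an absolute constant $K$ and constants $c_0,\delta_0,C>0$, depending only on $\beta,\sigma,\mathrm{Pm},s$, with the following property. If the data are divergence-free and*

$$\varepsilon\le c_0\,\nu^{1/2}\Lambda^{-K},$$

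*then (1.2) has a unique global solution in $C([0,\infty);H^{s+1})$, and for all $t\ge0$,*

$$
\|(u_0,b_0)\|_{L^\infty}+\|\nabla(u_0,b_0)\|_{H^{s-1}}+\|(u_0^\perp,b_0^\perp)\|_{L^2}+e^{\delta_0\nu^{1/3}t}\|(U_{\ne},B_{\ne})\|_{H^s}\le C\varepsilon.\tag{1.4}
$$

**Theorem 1.2 (Asymptotic behavior).** *Under the same assumptions,*

$$\|(U^2_{\ne},B^2_{\ne})(t)\|_{H^{s-1}}\le C\varepsilon\langle t\rangle^{-1}e^{-\delta_0\nu^{1/3}t},$$

*and the three zero-mode norms in (1.4) tend to zero as $t\to\infty$.*

Let $\varepsilon_1$ be the sum of the first two terms in (1.3). It does not depend on $\nu$, and it is bounded by the $H^{s+1}\cap L^1$ norm of the data.

**Corollary 1.3.** *After decreasing $c_0$, Theorems 1.1 and 1.2 apply in each of the following cases.*

1. *$b^2_{in,\ne}=\partial_Hf$ and $\varepsilon_1+\|f\|_{H^s}\le c_0\nu^{1/2}\Lambda^{-K}$. This includes $b_{in}=0$.*
2. *$\|(u_{in},b_{in})\|_{H^{s+1}\cap W^{s+1,1}}\le c_0\nu^{2/3}\Lambda^{-K}$.*
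3. *$\varepsilon_1\le c_0\nu^{5/6}\Lambda^{-K}$.*

**Theorem 1.4 (Optimality).** *Let $\mathrm{Pm}=1$ and $0<\gamma<1/2$. For all small $\nu$ there are smooth, compactly supported, $x_1$-independent data with $\varepsilon\le C_s\nu^\gamma$ for every $s$, whose solution satisfies, at some time $t_*$,*

$$\|\partial_y^ju^1(t_*)\|_{L^2}\ge c_j\,\nu^{\gamma-j(1-2\gamma)/4},\qquad 1\le j\le s .$$

*Here the required smallness of $\nu$ may depend on $s$ and $\gamma$.*

**Remark 1.5.** For $\mathrm{Pm}=1$, the exponent $1/2$ is therefore exact for the estimate (1.4), both in the norm (1.3) and in case 1 of the corollary. Below it, (1.4) fails by a power of $\nu$. If $s\ge4\gamma/(1-2\gamma)$, the $H^s$ norm reaches size one. Theorem 1.4 concerns Sobolev growth and does not assert a transition to turbulence. We do not claim that the logarithm or the exponents $2/3$ and $5/6$ are optimal, and we make no claim about $\mathbb T\times\mathbb R\times\mathbb T$.

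### 1.3 Obstacles and strategies

#### 1.3.1 Zero modes

Alfvén waves translate without dispersing, so the linear Strichartz estimates of [11] have no analogue here. However, in the variables $Z_\pm=U\pm B$ every quadratic term pairs two waves that move in opposite directions. We prove that such products belong to $L^2_tH^s$, with only a logarithmic loss in $\nu$. The remaining derivative is absorbed by the dissipation at the cost $\nu^{-1/2}$.

The lift-up term mixes the two families of waves. Here we use the good component $Z^2_{\pm,0}=\partial_z\psi_\pm$. Subtracting a multiple of $\psi_\mp$ from $Z^1_{\pm,0}$ removes the lift-up term. The self-interaction that this creates vanishes, because a planar flow is tangent to the level lines of its stream function.

#### 1.3.2 Non-zero modes

Let $\Omega$ be the Alfvén frequency, $\ell=(\nu k^2)^{1/3}$ and $\lambda=|\Omega|+\ell$. Near its critical time, a mode with small $\lambda$ can be amplified by $\lambda^{-1}$. On the unbounded domain such modes form a thin set, and $\|\lambda^{-1}\|_{L^2_\eta}\lesssim\ell^{-1/2}$. We show that the forcing they receive is of order $|k|\ell^{-1}$. The total cost is $|k|\ell^{-3/2}=\nu^{-1/2}$ for every $k$.

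One term, $\tilde\partial_y(Z^2_{\mp,0}Z_\pm)$, is too large for this count. We integrate it by parts in time, again using $Z^2_{\mp,0}=\partial_z\psi_\mp$.

**Notation.** Constants may depend on $\beta,\sigma,\mathrm{Pm},s$, but never on $\nu$ or time. We write $A\lessapprox A'$ for $A\le C\Lambda^{K'}A'$ with $K'$ absolute. The Fourier variable is $\zeta=(k,\xi,\eta)\in\mathbb Z\times\mathbb R^2$, and integrals in $\zeta$ include the sum in $k$. Multipliers and their symbols are denoted by the same letter. Time norms are taken over $[0,T]$. A letter without its index $\pm$ denotes the pair.

**Organization.** Section 2 introduces the unknowns and multipliers, and Section 3 the energy functional. Sections 4 and 5 treat the zero and non-zero modes. Sections 6 and 7 prove the theorems. The appendix proves the bilinear estimate and the bounds for the linear propagator.

## 2 Preliminaries

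### 2.1 Good unknowns and change of frame

In the frame $x=x_1-ty$, put $\tilde\partial_y=\partial_y-t\partial_x$, $\widetilde\nabla=(\partial_x,\tilde\partial_y,\partial_z)$ and $L_\pm=\partial_t\mp\partial_H$. The Elsässer variables $Z_\pm=U\pm B$ solve

$$
L_\pm Z_\pm+Z_\mp^2e_1-\nu\widetilde\Delta(\mathsf DZ)_\pm+\widetilde\nabla P=-Z_\mp\cdot\widetilde\nabla Z_\pm,\qquad\widetilde\nabla\cdot Z_\pm=0,\tag{2.1}
$$

where $(\mathsf DZ)_\pm=\frac{1+\mathrm{Pm}^{-1}}2Z_\pm+\frac{1-\mathrm{Pm}^{-1}}2Z_\mp$. The matrix $\mathsf D$ is symmetric, and $\mathsf D\ge c_*:=\min(1,\mathrm{Pm}^{-1})$.

**Non-zero modes.** For $k\ne0$ let

$$\tilde\xi=\xi-kt,\qquad\kappa=(k^2+\eta^2)^{1/2},\qquad p=\kappa^2+\tilde\xi^2,\qquad\Omega=\beta(\sigma k+\eta).$$

On the Fourier side, $L_\pm=\partial_t\mp i\Omega$. The vectors

$$\mathbf e=\frac{(-k\tilde\xi,\ \kappa^2,\ -\eta\tilde\xi)}{\kappa\sqrt p},\qquad\mathbf e'=\frac{(\eta,0,-k)}\kappa$$

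form an orthonormal basis of $(k,\tilde\xi,\eta)^\perp$. Let $\Pi$ be the matrix with these rows, and put $Y_\pm=(Q_\pm,W_\pm)=\Pi\hat Z_\pm$. These are symmetric variables of the kind used in [7, 16].

We have $\hat Z^2_\pm=\kappa p^{-1/2}Q_\pm$, and $\partial_t\mathbf e$ is parallel to $(k,\tilde\xi,\eta)$. Hence (2.1) becomes

$$
(\mathcal LY)_\pm:=L_\pm Y_\pm+\nu p(\mathsf DY)_\pm+\mathsf GY_\mp=F_\pm,\tag{2.2}
$$

where

$$
\mathsf G=\begin{pmatrix}g&0\\ \eta p^{-1/2}&0\end{pmatrix},\qquad g=\frac{\partial_tp}{2p},\qquad F_\pm=-\Pi\,\mathcal F[Z_\mp\cdot\widetilde\nabla Z_\pm].
$$

When $\Omega\ne0$, define

$$h=\frac{\eta}{2\Omega\sqrt p},\qquad\widetilde W_\pm=W_\pm\pm ihQ_\mp .$$

This is the normal form corresponding to the integration by parts in time in [13]. Since $\partial_th=-gh$ and $L_\pm=L_\mp\mp2i\Omega$, the term $\eta p^{-1/2}Q_\mp$ cancels, and

$$
L_\pm\widetilde W_\pm=-\nu p(\mathsf DW)_\pm+F^2_\pm\pm ih\,(L_\mp Q_\mp-gQ_\mp).\tag{2.3}
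$$

**Zero modes.** Write

$$V_\pm=Z^\perp_{\pm,0}=(\partial_z\psi_\pm,-\partial_y\psi_\pm),\qquad\theta_\pm=Z^1_{\pm,0}\mp\tfrac1{2\beta}\psi_\mp,$$

and set

$$Z'_\pm=(0,V_\pm)+Z_{\pm,\ne},\qquad\mathsf T_\pm=\mathbb P_0(Z'_\mp\otimes Z'_\pm).$$

We use the two identities

$$
\pm2\beta\,\partial_z\psi_\mp=L_\mp\psi_\mp-L_\pm\psi_\mp,\qquad V_\mp\cdot\nabla\psi_\mp=0.\tag{2.4}
$$

Averaging (2.1) in $x$ then gives

$$
\begin{aligned}
L_\pm\psi_\pm-\nu\Delta(\mathsf D\psi)_\pm&=N_\pm,\\
L_\pm\theta_\pm-\nu\Delta(\mathsf D\theta)_\pm&=-\sum_{j=2,3}\partial_j\big(Z^j_{\mp,0}\theta_\pm+\mathsf T_\pm^{j1}\big)+N'_\pm .
\end{aligned}\tag{2.5}
$$

Here $N$ consists of double Riesz transforms of $\mathsf T$, and $N'$ is a linear combination of $N$ and $\nu\Delta\psi$. Thus

$$|\hat N|\lesssim|\hat{\mathsf T}|,\qquad|\hat N'|\lesssim|\hat{\mathsf T}|+\nu|\zeta|^2|\hat\psi|.$$

### 2.2 The Fourier multipliers

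For $k\ne0$ define

$$\tau=t-\xi/k,\quad r=\langle\tau\rangle^{-1},\quad\ell=(\nu k^2)^{1/3},\quad\lambda=|\Omega|+\ell,\quad d=\nu p+\ell,\quad\rho=d+r .$$

For $k=0$ put $\rho=\nu|\zeta|^2$. From $p\ge k^2r^{-2}$ and $|\eta|\lesssim|k|+|\Omega|$ we obtain

$$
|g|+|\partial_t\Pi|\lesssim r,\qquad\kappa p^{-1/2}+|\mathsf G|\lesssim\langle\Omega\rangle r.\tag{2.6}
$$

Also $d\ge\nu^{1/3}$, and $d\ge\ell^{3/4}(\nu k^2)^{1/4}=\nu^{1/2}|k|$. For any interval $J$ we have $\int_Jr\,dt\lesssim\ln(e+|J|)$.

Fix a smooth $\chi_0:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Define

$$\chi(t,\zeta)=\mathbf 1_{\{\lambda\le C_0\}}\,\chi_0\Big(\frac{\ell\tau}{C_1\Lambda}\Big).$$

Let $S(t,t')$ be the propagator of $\mathcal LY=0$.

**Lemma 2.1.** *There are $C_0,C_1,c>0$ such that, for $0\le t'\le t$,*

$$
\begin{aligned}
|S(t,t')|&\lesssim e^{-c\int_{t'}^td}&&\text{if }\chi(t',\zeta)\ne1,\\
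|S(t,t')|&\lesssim\lambda^{-1}e^{-c\int_{t'}^td}&&\text{if }\lambda\le C_0,\\
|S(t,0)Y(0)|&\lesssim e^{-c\int_0^td}\big(\langle\xi\rangle|Y(0)|+\lambda^{-1}|\hat b^2_{in}|\big).
\end{aligned}
$$

The proof is in Appendix A.2. Put $\delta_0=c/2$ and $E(t)=e^{\delta_0\nu^{1/3}t}$. At a fixed frequency, define

$$|Y|_{\mathcal S}=\|EY\|_{L^\infty_t}+\|E\sqrt d\,Y\|_{L^2_t},\qquad\mathcal I[F](t)=\int_0^tS(t,t')F(t')\,dt' .$$

**Lemma 2.2.** *We have $\|E\rho^{1/2}Y\|_{L^2_t}\lessapprox|Y|_{\mathcal S}$, and*

$$
|S(\cdot,0)Y(0)|_{\mathcal S}\lesssim\langle\xi\rangle|Y(0)|+\lambda^{-1}|\hat b^2_{in}|,\qquad|\mathcal I[(1-\chi)F]|_{\mathcal S}\lessapprox\|E\rho^{-1/2}F\|_{L^2_t}.\tag{2.7}
$$

*If $\lambda\le C_0$, then*

$$
|\mathcal I[F]|_{\mathcal S}\lesssim\lambda^{-1}\|EF\|_{L^1_t},\qquad|\mathcal I[\mathcal LG]|_{\mathcal S}\lesssim|G|_{\mathcal S}+\lambda^{-1}|G(0)|.\tag{2.8}
$$

*Proof.* The set $\{r>d\}$ lies in $\{|\tau|\le\nu^{-1/3}\}$, so $\int_{\{r>d\}}\rho\,dt\lesssim\Lambda$. On its complement $\rho\le2d$. This gives the first claim.

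If $\dot w+\frac c2d\,w=|f|$ and $w(0)=0$, multiplying by $w$ gives

$$\|w\|_{L^\infty_t}+\|\sqrt d\,w\|_{L^2_t}\lesssim\min\big(\|f\|_{L^1_t},\|d^{-1/2}f\|_{L^2_t}\big).$$

The weight $E$ uses at most half of the decay in Lemma 2.1. For the second bound in (2.7), use the $L^1_t$ norm on $\{r>d\}$ and the weighted $L^2_t$ norm elsewhere. The other bounds follow directly, since $\mathcal I[\mathcal LG]=G-S(\cdot,0)G(0)$. ∎

## 3 Construction of the energy functional

The potentials $\psi$ and $\theta$ need not lie in $L^2$. We measure them with the weight

$$\mathsf m(\zeta)=\langle\zeta\rangle^s\min(1,|\zeta|)^{1/2-\delta},\qquad\delta=\frac1{4\Lambda},\qquad\|f\|_{\mathcal H}=\|\mathsf m\hat f\|_{L^2}.$$

Note that $\mathsf m=\langle\zeta\rangle^s$ for $k\ne0$. Since $\|\mathsf m^{-1}\|_{L^2}\lesssim1$, splitting $f$ at $|\zeta|=1$ gives

$$
\|f\|_{L^\infty}\lesssim\|f\|_{\mathcal H},\qquad\|ff'\|_{H^s}\lesssim\|f\|_{\mathcal H}\|f'\|_{H^s}.\tag{3.1}
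$$

For a pair $f=(f_+,f_-)$ of zero modes, let

$$[f](\zeta)=\sum_\pm\Big(\|\hat f_\pm\|_{L^\infty_t}+\|\rho^{1/2}\hat f_\pm\|_{L^2_t}+\|\rho^{-1/2}L_\pm\hat f_\pm\|_{L^2_t}\Big).$$

Define

$$
a(\zeta)=\begin{cases}\langle\zeta\rangle[\psi]+[\theta],&k=0,\\ |Y|_{\mathcal S}+\|E\rho^{-1/2}F\|_{L^2_t},&k\ne0,\end{cases}\qquad\mathcal A(T)=\|\mathsf m\,a\|_{L^2_\zeta}.
$$

The time norms are taken before integration in frequency. In particular, $\sup_t|\hat Z(t,\zeta)|\lesssim a(\zeta)$.

**Proposition 3.1.** *There is an absolute constant $K$ such that every solution of (1.2) in $C([0,T];H^{s+1})$ satisfies*

$$\mathcal A\le C\varepsilon+C\Lambda^K\nu^{-1/2}\mathcal A^2 .$$

To separate the two families of waves, we use the norms

$$\|f\|_{X_\pm}=\|f\|_{L^\infty_tL^2}+\|\rho^{1/2}f\|_{L^2_tL^2}+\|\rho^{-1/2}L_\pm f\|_{L^2_tL^2}.$$

Bounded time-independent Fourier multipliers act boundedly on $X_\pm$.

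**Lemma 3.2.** *There is a decomposition $Z_{\pm,\ne}=Z^{\rm w}_\pm+Z^{\rm d}_\pm$ such that*

$$
\|\langle\nabla\rangle^sEZ^{\rm w}_\pm\|_{X_\pm}+\|\langle\nabla\rangle^sV_\pm\|_{X_\pm}+\|\mathsf m\theta_\pm\|_{X_\pm}\lessapprox\mathcal A,
$$

$$
\|EZ^{\rm d}_\pm\|_{L^2_tH^s\cap L^\infty_tH^s}+\|\psi\|_{L^\infty_t\mathcal H}\lesssim\mathcal A .
$$

*The same bounds hold without $E$.*

*Proof.* The bounds for $V,\theta,\psi$ follow from the definition of $a$. Set

$$\hat Z^{\rm d}_\pm=\mp i\,\mathbf 1_{\{|\Omega|\ge1\}}\,hQ_\mp\,\mathbf e'.$$

By (2.6), $|h|\lesssim r$ for $|\Omega|\ge1$. Since $\|r\|_{L^2_t}\lesssim1$, the bound for $Z^{\rm d}$ follows.

The coordinates of $\hat Z^{\rm w}_\pm$ are $(Q_\pm,\widetilde W_\pm)$ if $|\Omega|\ge1$, and $(Q_\pm,W_\pm)$ otherwise. In both cases (2.2), (2.3) and (2.6) give

$$|L_\pm\hat Z^{\rm w}_\pm|\lesssim\rho|Y|+|F|.$$

Now use $E'\lesssim\rho E$ and the first claim of Lemma 2.2. ∎

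## 4 Energy estimates for zero modes

**Proposition 4.1.** $\|\mathsf m\,a\|_{L^2(k=0)}\le C\varepsilon+C\Lambda^K\nu^{-1/2}\mathcal A^2$.

### 4.1 Bilinear space-time estimates

The following estimate takes the place of the Strichartz estimates. It is proved in Appendix A.1.

**Lemma 4.2.** *Uniformly in $\nu$ and $T$,*

$$
\int_0^T\!\!\int_{\mathbb R}\|f_+(t,\cdot,z)\|^2_{L^2_{x,y}}\|f_-(t,\cdot,z)\|^2_{L^2_{x,y}}\,dz\,dt\lesssim\|f_+\|^2_{X_+}\|f_-\|^2_{X_-}.
$$

**Lemma 4.3.** $\|ff'\|_{L^2_tH^s}\lessapprox\|\mathsf mf\|_{X_\pm}\|\langle\nabla\rangle^sf'\|_{X_\mp}$.

*Proof.* Split $f=f^{\rm lo}+f^{\rm hi}$ at $|\zeta|=1$. In each Leibniz term for $f^{\rm hi}f'$, one factor carries at most $s-2$ derivatives, since $s\ge3$. Estimate that factor by $H^2_{x,y}\subset L^\infty_{x,y}$ and apply Lemma 4.2.

The function $f^{\rm lo}$ is independent of $x$. For any multi-index $\alpha$, Cauchy–Schwarz in $\xi$ gives

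$$\|\partial^\alpha f^{\rm lo}(t,\cdot,z)\|_{L^\infty_y}\lesssim\delta^{-1/2}\big\||\partial_y|^{1/2-\delta}\partial^\alpha f^{\rm lo}(t,\cdot,z)\big\|_{L^2_y}.$$

The multiplier on the right is bounded by $\mathsf m$, so Lemma 4.2 applies again. ∎

Put $\mathring Z_\pm=Z_\pm\mp\frac1{2\beta}\psi_\mp e_1=(\theta_\pm,V_\pm)+Z_{\pm,\ne}$. This field is divergence-free.

**Lemma 4.4.** *We have*

$$
\|EZ_{\pm,\ne}\otimes\mathring Z_{\mp,0}\|_{L^2_tH^s}+\|EZ_{\pm,\ne}\otimes Z_{\mp,\ne}\|_{L^2_tH^s}+\|V_\mp\otimes\mathring Z_{\pm,0}\|_{L^2_tH^s}\lessapprox\mathcal A^2,\tag{4.1}
$$

$$
\|\mathsf T\|_{L^2_tH^s}+\|\mathsf T\|_{L^2_{t,z}L^1_y}+\nu^{1/2}\|\mathsf T\|_{L^2_tL^1}\lessapprox\mathcal A^2.\tag{4.2}
$$

*Proof.* Insert the decomposition of Lemma 3.2. A product without a factor $Z^{\rm d}$ pairs opposite families, and Lemma 4.3 applies. In every other product, put one factor $Z^{\rm d}$ in $L^2_tH^s$ and use (3.1). This proves (4.1) and the first bound in (4.2).

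The second bound in (4.2) follows in the same way from Cauchy–Schwarz in $(x,y)$ and Lemma 4.2. For the terms containing $Z^{\rm d}$, use $H^1\subset L^\infty_zL^2_{x,y}$ on the other factor.

For the last bound, note that $|\zeta|^{1/2}\le\mathsf m$. Hence $\|V\|_{L^2}^2\lesssim\|\psi\|_{\mathcal H}\|\nabla\psi\|_{\mathcal H}$, and $\|V\|^2_{L^4_tL^2}\lesssim\nu^{-1/2}\mathcal A^2$. Since $d\ge\nu^{1/3}$, we also have $\|Z_{\ne}\|^2_{L^4_tL^2}\lesssim\nu^{-1/6}\mathcal A^2$. ∎

### 4.2 Proof of Proposition 4.1

Suppose that $L_\pm f_\pm-\nu\Delta(\mathsf Df)_\pm=\mathcal N_\pm$. The energy inequality at a fixed frequency, followed by the equation itself, gives

$$[f]\lesssim|\hat f(0)|+\nu^{-1/2}|\zeta|^{-1}\|\hat{\mathcal N}\|_{L^2_t}.$$

Apply this to both equations in (2.5). The term $\nu|\zeta|^2\hat\psi$ in $\hat N'$ contributes at most $C[\psi]$. Thus, for $k=0$,

$$
a\lesssim\langle\zeta\rangle|\hat\psi(0)|+|\hat\theta(0)|+\nu^{-1/2}\Big(\frac{\langle\zeta\rangle}{|\zeta|}\|\hat{\mathsf T}\|_{L^2_t}+\sum_\pm\|\widehat{V_\mp\theta_\pm}\|_{L^2_t}\Big).\tag{4.3}
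$$

Multiply by $\mathsf m$ and take the $L^2_\zeta$ norm. The initial terms are $O(\varepsilon)$ because $\delta\le1/4$. Lemma 4.4 bounds the last term, and also the part of the $\mathsf T$ term with $|\zeta|\ge1$.

It remains to treat $|\zeta|\le1$. Note that $\nu^{-2\delta}\le e^{1/2}$. For $\nu\le|\zeta|\le1$ we therefore have $|\zeta|^{-1-2\delta}\lesssim(|\xi|+\nu)^{-1}$. On this region use Plancherel in $z$ and the $L^1_y$ norm. On $|\zeta|\le\nu$ use $|\hat{\mathsf T}|\lesssim\|\mathsf T\|_{L^1}$. By (4.2),

$$
\int_0^T\!\!\int_{|\zeta|\le1}|\zeta|^{-1-2\delta}|\hat{\mathsf T}|^2\,d\zeta\,dt\lesssim\Lambda\|\mathsf T\|^2_{L^2_{t,z}L^1_y}+\nu\|\mathsf T\|^2_{L^2_tL^1}\lessapprox\mathcal A^4 .
$$

This proves the proposition. ∎

## 5 Energy estimates for non-zero modes

**Proposition 5.1.** $\|\langle\zeta\rangle^sa\|_{L^2(k\ne0)}\le C\varepsilon+C\Lambda^K\nu^{-1/2}\mathcal A^2$.

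Let $a_{\ne}=a\mathbf 1_{\{k\ne0\}}$. With $\zeta''=\zeta-\zeta'$, define

$$\mathcal K(\zeta)=\int\min(\langle\zeta'\rangle,\langle\zeta''\rangle)\,a(\zeta')\,a_{\ne}(\zeta'')\,d\zeta'.$$

The proposition follows from three lemmas.

**Lemma 5.2.** $\|\langle\zeta\rangle^sE\rho^{-1/2}F\|_{L^2_{t,\zeta}(k\neq0)}\lessapprox\nu^{-1/2}\mathcal A^2$.

**Lemma 5.3.** *If $k\neq0$ and $\lambda\le C_0$, then $|\mathcal I[\chi F]|_{\mathcal S}\lessapprox\lambda^{-1}|k|\ell^{-1}\mathcal K$.*

**Lemma 5.4.** $\|\langle\zeta\rangle^s\mathcal K\|_{L^2_{k,\xi}L^\infty_\eta}\lessapprox\mathcal A^2$.

*Proof of Proposition 5.1.* Write

$$Y=S(\cdot,0)Y(0)+\mathcal I[(1-\chi)F]+\mathcal I[\chi F].$$

By (2.7), the first term contributes $O(\varepsilon)$. By (2.7) and Lemma 5.2, the second term and the part of $a$ involving $F$ contribute $\lessapprox\nu^{-1/2}\mathcal A^2$.

For the third term, $\|\lambda^{-1}\|_{L^2_\eta}\lesssim\ell^{-1/2}$ and $|k|\ell^{-3/2}=\nu^{-1/2}$. Lemmas 5.3 and 5.4 then give the same bound. ∎

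*Proof of Lemma 5.2.* By the definition of $\mathring Z$ and (2.4),

$$
Z_\mp\cdot\widetilde\nabla Z_\pm=\widetilde\nabla\cdot(\mathring Z_\mp\otimes\mathring Z_\pm)\mp\frac1{2\beta}\psi_\pm\partial_xZ_{\pm,\ne}\pm\frac1{2\beta}(Z_{\mp,\ne}\cdot\nabla\psi_\mp)e_1 .
$$

In the non-zero modes of the first term, at least one factor is a non-zero mode. Since $\rho^{-1/2}\sqrt p\le\nu^{-1/2}$, (4.1) gives the required bound.

In the second term, multiplication by $\psi_\pm$ preserves $k$. Using $\rho\ge d\ge\nu^{1/2}|k|$ twice, together with (3.1), we bound its contribution by

$$C\nu^{-1/4}\|\psi\|_{L^\infty_t\mathcal H}\big\|E|\partial_x|^{1/2}Z_{\ne}\big\|_{L^2_tH^s}\lesssim\nu^{-1/2}\mathcal A^2.$$

The third term contributes at most

$$C\nu^{-1/6}\|EZ_{\ne}\|_{L^2_tH^s}\|V\|_{L^\infty_tH^s}\lesssim\nu^{-1/3}\mathcal A^2 .\qquad∎$$

*Proof of Lemma 5.3.* Fix $\zeta$, and let $J=[0,T]\cap\operatorname{supp}\chi(\cdot,\zeta)$. Since $|\Omega|+\ell\le C_0$, on $J$ we have

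$$
|J|\lessapprox\ell^{-1},\qquad|\eta|\lesssim|k|,\qquad|\tilde\xi|\lessapprox|k|\ell^{-1},\qquad d\lessapprox\ell,\qquad|\partial_t\chi|\lesssim\ell.\tag{5.1}
$$

Moreover, if $\zeta=\zeta'+\zeta''$ with $k''\ne0$, then

$$
\int_Jr(t,\zeta'')\,dt\lessapprox1,\qquad\langle\Omega(\zeta'')\rangle\lesssim\min(\langle\zeta'\rangle,\langle\zeta''\rangle).\tag{5.2}
$$

The second bound holds because $|\Omega(\zeta')+\Omega(\zeta'')|\le C_0$. Decompose

$$
Z_\mp\cdot\widetilde\nabla Z_\pm=\big[\partial_x(Z^1_\mp Z_\pm)+\partial_z(Z^3_\mp Z_\pm)\big]+\tilde\partial_y(Z^2_{\mp,\ne}Z_\pm)+\tilde\partial_y(\partial_z\psi_\mp\,Z_\pm),
$$

and write $F=F_{\rm I}+F_{\rm II}+F_{\rm III}$ accordingly. By (2.8), a forcing term is acceptable if its $L^1(J)$ norm with weight $E$ is $\lessapprox|k|\ell^{-1}\mathcal K$.

**Step 1: the term $F_{\rm I}$.** One of the two inputs is a non-zero mode and carries the weight $E$. Thus $E|F_{\rm I}|\lesssim|k|\mathcal K$ on $J$. This is acceptable by (5.1).

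**Step 2: the term $F_{\rm II}$.** By (2.6) and (5.2),

$$\|E\hat Z^2(\cdot,\zeta'')\|_{L^1(J)}\lessapprox\min(\langle\zeta'\rangle,\langle\zeta''\rangle)\,a_{\ne}(\zeta'').$$

The other factor is bounded by $Ca(\zeta')$, and $|\tilde\xi|\lessapprox|k|\ell^{-1}$. Hence $F_{\rm II}$ is acceptable.

**Step 3: the term $F_{\rm III}$.** Only $Z_{\pm,\ne}$ contributes here. Put $\Phi_\pm=\mathcal F[\psi_\mp Z_{\pm,\ne}]$, so that $E|\Phi|\lesssim\mathcal K$. By (2.4),

$$
\pm2\beta\,\mathcal F[\partial_z\psi_\mp Z_{\pm,\ne}]=\mathcal F[(L_\mp\psi_\mp)Z_{\pm,\ne}]+\mathcal F[\psi_\mp L_\pm Z_{\pm,\ne}]-L_\pm\Phi_\pm.\tag{5.3}
$$

We claim that the first two terms on the right have weighted $L^1(J)$ norm $\lessapprox\mathcal K$. They are then acceptable after multiplication by $\tilde\xi\Pi$.

For the first term, combine

$$\|L_\mp\hat\psi_\mp(\cdot,\zeta')\|_{L^2_t}\le\nu^{1/2}a(\zeta'),\qquad\|E\hat Z(\cdot,\zeta'')\|_{L^2_t}\le\nu^{-1/6}a(\zeta'').$$

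For the second term, (2.2) and (2.6) give, at the frequency $\zeta''$,

$$|L_\pm\hat Z_\pm|\lesssim(\nu p+\langle\Omega\rangle r)|Y|+|F|.$$

Here $k'=0$, so on $J$

$$\nu p(\zeta'')\lesssim\nu p(\zeta)+\nu|\zeta'|^2\lessapprox\ell\langle\zeta'\rangle^2.$$

Therefore $\int_J\rho(t,\zeta'')\,dt\lessapprox\langle\zeta'\rangle^2$. By Cauchy–Schwarz and (5.2),

$$\|EL_\pm\hat Z_\pm(\cdot,\zeta'')\|_{L^1(J)}\lessapprox\langle\zeta'\rangle\,a(\zeta'').$$

Since $\langle\zeta'\rangle|\hat\psi(t,\zeta')|\le a(\zeta')$, the claim follows.

The last term of (5.3) contributes $\pm\frac i{2\beta}\chi\tilde\xi\,\Pi L_\pm\Phi_\pm$ to $\chi F_{{\rm III},\pm}$. Define

$$G_\pm=\pm\frac i{2\beta}\,\chi\,\tilde\xi\,\Pi\,\Phi_\pm .$$

This contribution differs from $(\mathcal LG)_\pm$ by at most

$$C|\partial_t(\chi\tilde\xi\Pi)|\,|\Phi|+C(\nu p+r)|G|\lessapprox|k|\,|\Phi|\,\mathbf 1_J,$$

where we used (5.1), (2.6) and $r|\tilde\xi|\le|k|$. The difference is acceptable, as in Step 1.

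Finally, $\int_Jd\,dt\lessapprox1$ gives $|G|_{\mathcal S}+|G(0)|\lessapprox|k|\ell^{-1}\mathcal K$. The second bound in (2.8) and $1\le C_0\lambda^{-1}$ finish the proof. ∎

*Proof of Lemma 5.4.* Place the factor $\langle\zeta\rangle^s$ on the larger of $\zeta',\zeta''$. That frequency has modulus at least one, since $|\zeta''|\ge1$, so $\mathsf m$ equals the Sobolev weight there. Cauchy–Schwarz in $\eta'$ and Young's inequality in $(k,\xi)$ give

$$\|\langle\zeta\rangle^s\mathcal K\|_{L^2_{k,\xi}L^\infty_\eta}\lesssim\mathcal A\,\|\langle\zeta\rangle a\|_{L^1_{k,\xi}L^2_\eta}.$$

Since $s\ge3$,

$$\frac{\mathsf m}{\langle\zeta\rangle}\ge\langle k,\xi\rangle^2\min(1,|(k,\xi)|)^{1/2-\delta}.$$

The reciprocal of the right side has $L^2_{k,\xi}$ norm $O(\delta^{-1/2})$. Hence $\|\langle\zeta\rangle a\|_{L^1_{k,\xi}L^2_\eta}\lessapprox\mathcal A$. ∎

Propositions 4.1 and 5.1 together prove Proposition 3.1.

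## 6 Proof of Theorems 1.1 and 1.2 and of Corollary 1.3

*Proof of Theorem 1.1.* The standard local theory gives a unique solution in $C([0,T];H^{s+1})\cap L^2([0,T];H^{s+2})$. It continues as long as $\nabla(u,b)$ remains bounded.

For this solution, $\partial_tZ\in L^2_tH^s$ and $\mathsf T\in L^\infty_t(L^1\cap H^{s+1})$. These facts and (4.3) show that $\mathcal A(T)$ is finite. It is continuous in $T$ by dominated convergence, and $\mathcal A(0)\lesssim\varepsilon$.

If $c_0$ is small, Proposition 3.1 and a continuity argument give $\mathcal A(T)\le C\varepsilon$ throughout the interval of existence. By (3.1) and $|\zeta|\langle\zeta\rangle^{s-1}\lesssim\mathsf m$, this implies (1.4). Since $s\ge3$, it also bounds $\|\nabla(u,b)\|_{L^\infty}$ on bounded time intervals. The solution is therefore global. ∎

*Proof of Theorem 1.2.* For $k\ne0$ we have $\kappa p^{-1/2}\lesssim\langle\zeta\rangle\langle t\rangle^{-1}$. The first assertion follows from $\hat Z^2_\pm=\kappa p^{-1/2}Q_\pm$.

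For $k=0$ and almost every $\zeta$, the functions $\hat\psi,\hat\theta$ and their time derivatives belong to $L^2(0,\infty)$. Hence $\hat\psi$ and $\hat\theta$ tend to zero. Dominated convergence, with majorant $\mathsf m\,a$, gives

$$\|\langle\nabla\rangle\psi(t)\|_{\mathcal H}+\|\theta(t)\|_{\mathcal H}\to0.$$

This proves the second assertion. ∎

*Proof of Corollary 1.3.* In case 1, the last term of (1.3) is at most $\|f\|_{H^s}$. In case 3, it is at most $\nu^{-1/3}\varepsilon_1$.

In case 2, the frequencies with $|\Omega|\ge1$ contribute at most $\|b_{in}\|_{H^s}$. For $|\Omega|\le1$ we have $\langle\zeta\rangle\lesssim\langle k,\xi\rangle$, and

$$\|(|\Omega|+\nu^{1/3})^{-1}\|_{L^2_\eta}\lesssim\nu^{-1/6}.$$

These frequencies therefore contribute at most

$$C\nu^{-1/6}\|b_{in}\|_{L^1_zH^s_{x,y}}\lesssim\nu^{-1/6}\|b_{in}\|_{W^{s+1,1}},$$

by the embedding $W^{1,1}(\mathbb T\times\mathbb R)\subset L^2$. ∎

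## 7 Proof of Theorem 1.4

We let a long Alfvén wave shear a short wave that travels in the opposite direction.

**Step 1: exact solutions.** Let $\mathrm{Pm}=1$. Put $\psi=(e^{\nu t\Delta}\psi_{in})(y,z-\beta t)$ and $V=(\partial_z\psi,-\partial_y\psi)$. Let $\theta$ solve the linear equation

$$
\partial_t\theta-\beta\partial_z\theta+V\cdot\nabla\theta=\nu\Delta\theta.\tag{7.1}
$$

By (2.4), the fields

$$Z_-=(0,V),\qquad Z_+=\Big(\theta+\frac{\psi}{2\beta}\Big)e_1$$

solve (2.1) globally, with $P=0$. In particular, $u^1=\theta/2+\psi/(4\beta)$.

**Step 2: the data.** Let $\epsilon=\nu^\gamma$. For a small constant $c_2$, set

$$M=c_2(\epsilon^2/\nu)^{1/4},\qquad D=M^2/\epsilon^2,\qquad A=M/D.$$

As $\nu\to0$, we have $M,D\to\infty$ and $A\to0$. Moreover,

$$AD^{1/2}=\epsilon,\qquad AM=\epsilon^2,\qquad\nu DM^2=c_2^4.$$

Choose $\phi\in C_c^\infty(\mathbb R^2)$ with $\phi(y,w)=-y^2/2$ for $|y|\le2$ and $|w|\le2|\beta|+3$. Choose also $0\ne\vartheta\in C_c^\infty((-1,1)^2)$. Take

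$$\psi_{in}=A\,\phi(y,z/D),\qquad\theta_{in}=\epsilon\,\vartheta(y,z).$$

Both functions are $O(\epsilon)$ in every $H^j$. Since $V(0)$ is a derivative of $\psi_{in}$ and there are no non-zero modes, $\varepsilon\le C_s\epsilon$.

**Step 3: approximation.** Define

$$\theta^{\rm a}=\epsilon\,\vartheta(y,z+\beta t-Aty),$$

so that $(\partial_t-\beta\partial_z+Ay\partial_z)\theta^{\rm a}=0$. For $t\le D$, its support lies in

$$|y|\le1,\qquad|z-\beta t|\le(2|\beta|+2)D.$$

There $-\partial_y\psi_{in}(y,z-\beta t)=Ay$. The bound $\|e^{\nu t\Delta}f-f\|_{L^\infty}\le\nu t\|\Delta f\|_{L^\infty}$ then gives, on this support,

$$|-\partial_y\psi-Ay|\lesssim\nu DA,\qquad|\partial_z\psi|\lesssim A/D.$$

Thus the residual of $\theta^{\rm a}$ in (7.1) has $L^2$ norm at most $C\epsilon(\nu DA+AM/D+\nu M^2)$. The $L^2$ energy inequality yields

$$
\|(\theta-\theta^{\rm a})(D)\|_{L^2}\lesssim\epsilon\,(c_2^4+\epsilon^2).\tag{7.2}
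$$

**Step 4: growth.** We have $|\hat\theta^{\rm a}(D,\xi,\eta)|=\epsilon|\hat\vartheta(\xi+M\eta,\eta)|$. Choose $c_3>0$, depending only on $\vartheta$, so that $\hat\vartheta$ has $L^2$ norm at least $2c_3$ on $\{|\xi|\le c_3^{-1},\ |\eta|\ge2c_3\}$. For large $M$, it follows that $\hat\theta^{\rm a}(D)$ has norm at least $2c_3\epsilon$ on $\{|\xi|\ge c_3M\}$.

Fix $c_2$ small. By (7.2), for small $\nu$ the function $\hat\theta(D)$ has norm at least $c_3\epsilon$ on the same set. Hence $\|\partial_y^j\theta(D)\|_{L^2}\ge c_j\epsilon M^j$. Since $\|\partial_y^j\psi\|_{L^2}\le C_j\epsilon$ and $M=c_2\nu^{-(1-2\gamma)/4}$, the theorem follows with $t_*=D$. ∎

## Appendix A. Bilinear and linear estimates

### A.1 Proof of Lemma 4.2

By frequency truncation and Fatou's lemma, we may assume that $f_\pm$ have compact Fourier support. Write $\rho=\rho_0+\nu\eta^2$. The multiplier $\rho_0\ge0$ depends only on $(t,k,\xi)$, so it is self-adjoint on $L^2_{x,y}$ for each $z$. Put

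$$f_{\pm,1}=\rho_0^{1/2}\rho^{-1}L_\pm f_\pm,\qquad f_{\pm,2}=-\nu^{1/2}\partial_z\rho^{-1}L_\pm f_\pm .$$

Then $L_\pm f_\pm=\rho_0^{1/2}f_{\pm,1}+\nu^{1/2}\partial_zf_{\pm,2}$, and $\|f_{\pm,j}\|_{L^2_tL^2}\le\|f_\pm\|_{X_\pm}$.

Let $n_\pm(t,z)=\|f_\pm(t,\cdot,z)\|^2_{L^2_{x,y}}$. The $\partial_x$ part of $L_\pm$ is skew-adjoint on $L^2_{x,y}$. Therefore

$$(\partial_t\mp\beta\partial_z)n_\pm=A_\pm+\partial_zJ_\pm,$$

where, with inner products in $L^2_{x,y}$,

$$
\begin{aligned}
A_\pm&=2\operatorname{Re}\langle\rho_0^{1/2}f_\pm,f_{\pm,1}\rangle-2\nu^{1/2}\operatorname{Re}\langle\partial_zf_\pm,f_{\pm,2}\rangle,\\
J_\pm&=2\nu^{1/2}\operatorname{Re}\langle f_\pm,f_{\pm,2}\rangle .
\end{aligned}
$$

Cauchy–Schwarz gives

$$\|A_\pm\|_{L^1_{t,z}}+\nu^{-1/2}\|J_\pm\|_{L^2_tL^1_z}\lesssim\|f_\pm\|^2_{X_\pm}.$$

From $\|n_\pm\|_{L^\infty_z}\le2\|f_\pm\|_{L^2}\|\partial_zf_\pm\|_{L^2}$ we also get

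$$\nu^{1/2}\|n_\pm\|_{L^2_tL^\infty_z}\lesssim\|f_\pm\|^2_{X_\pm}.$$

The functional $\mathcal M(t)=\iint_{z'<z}n_+(t,z)\,n_-(t,z')\,dz'dz$ satisfies

$$
\dot{\mathcal M}=-2\beta\int n_+n_-\,dz+\int(n_+J_--J_+n_-)\,dz+\iint_{z'<z}\big(A_+(z)n_-(z')+n_+(z)A_-(z')\big)\,dz'dz .
$$

By the bounds above, $\sup_t\mathcal M$ and the time integrals of the last two terms are at most $C\|f_+\|^2_{X_+}\|f_-\|^2_{X_-}$. Integrate in time and use $\beta\ne0$. ∎

### A.2 Proof of Lemma 2.1

Let $\mathcal D=\int_{t'}^t\nu p$. Since $\mathcal D\ge\ell^3(t-t')^3/12\ge\ell(t-t')-2$, it suffices to obtain the decay factor $e^{-c\mathcal D}$. For a large constant $C_0$, put

$$R=C_0/\lambda,\qquad I=\{t\in\mathbb R:\langle\tau\rangle\le R\}.$$

The set $I$ is an interval, and it is empty if $\lambda>C_0$. Let $\mathcal LY=0$.

**Step 1: outside $I$.** We show that if $(t',t)\cap I=\emptyset$, then

$$
|Y(t)|\lesssim e^{-c\mathcal D}|Y(t')|.\tag{A.1}
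$$

Suppose first that $|\Omega|\le\ell$. Then $r\le2\ell/C_0$, so $\nu p\ge\ell^3r^{-2}\ge(C_0/2)^3r$. Also $|\eta|\lesssim|k|$, so $|\mathsf G|\lesssim r$ with a constant independent of $C_0$. For large $C_0$ the dissipation dominates, and (A.1) follows.

Suppose next that $|\Omega|>\ell$. Then $|g|\le r\le2|\Omega|/C_0$. Let $\mathsf j=2\operatorname{Im}(Q_+\bar Q_-)$. By (2.2),

$$
\frac d{dt}|Q|^2\le-4g\operatorname{Re}(Q_+\bar Q_-)-2c_*\nu p|Q|^2,\qquad\frac{d\mathsf j}{dt}=4\Omega\operatorname{Re}(Q_+\bar Q_-)+O(\nu p|Q|^2).
$$

For large $C_0$, the quantity $|Q|^2+g\mathsf j/\Omega$ is comparable to $|Q|^2$, and

$$\frac d{dt}\Big(|Q|^2+\frac{g\,\mathsf j}\Omega\Big)\le\Big(\frac{|\partial_tg|}{|\Omega|}-c_*\nu p\Big)|Q|^2.$$

The function $g$ has three intervals of monotonicity, so $\int_{t'}^t|\partial_tg|/|\Omega|\lesssim1$. Hence $|Q(t)|\lesssim e^{-c_*\mathcal D/4}|Q(t')|$.

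By (2.6), $|h|\lesssim1$ on $[t',t]$. Since $h$ has two intervals of monotonicity, $\int_{t'}^t|\partial_th|\lesssim1$. By (2.3),

$$L_\pm\widetilde W_\pm+\nu p(\mathsf D\widetilde W)_\pm=O\big((|\partial_th|+\nu p)|Q|\big).$$

The homogeneous equation has decay factor $e^{-c_*\mathcal D}$, so Duhamel's formula gives (A.1).

**Step 2: inside $I$.** We show that if $t'\le t$ both lie in $I$, then

$$
|Y(t)|\lesssim\langle\tau(t')\rangle|Y(t')|+R\,|\hat B^2(t')|,\tag{A.2}
$$

where $\hat B^2=\frac12\kappa p^{-1/2}(Q_+-Q_-)$.

On $I$ we have $|\eta|\lesssim|k|$, $\Gamma:=p/k^2\sim\langle\tau\rangle^2$, $|\Omega|R\le C_0$ and $\mathcal D\lesssim1$. Define

$$q_1=\tfrac12\Gamma^{1/2}(Q_++Q_-),\qquad q_2=\tfrac12\Gamma^{-1/2}(Q_+-Q_-).$$

Then $|q_2|\le|\hat B^2|$, and

$$
\dot q_1=i\Omega\Gamma q_2-\nu p\,q_1,\qquad\dot q_2=i\Omega\Gamma^{-1}q_1-\mu p\,q_2.\tag{A.3}
$$

Set $M_0=R^{-1}\langle\tau(t')\rangle|Y(t')|+|q_2(t')|$.

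While $\tau\le0$, we have $\frac d{dt}|Q|\le-g|Q|$, so $\Gamma^{1/2}|Q|$ is nonincreasing. Thus $|q_1|\lesssim RM_0$. Since $\int\Gamma^{-1}dt\lesssim1$, (A.3) gives $|q_2|\lesssim M_0$.

These two bounds also hold at $t'$ by the definition of $M_0$. They therefore hold at $t_0=\max(t',\xi/k)$. For $t\ge t_0$ the function $\Gamma$ is nondecreasing. Inserting the first equation of (A.3) into the second gives

$$|q_2(t)|\lesssim M_0+\Omega^2R\int_{t_0}^t|q_2| .$$

Since $\Omega^2R^2\le C_0^2$, Gronwall's inequality yields $|q_2|\lesssim M_0$. Then (A.3) gives $|q_1|\lesssim(R+\langle\tau\rangle^2)M_0$. Consequently,

$$|Q|\lesssim\big(R\langle\tau\rangle^{-1}+\langle\tau\rangle\big)M_0\lesssim RM_0.$$

Finally, $\frac d{dt}|W|\lesssim r|Q|$, and the integral of the right side over $[t',t]$ is $O(RM_0)$. This proves (A.2).

**Step 3: conclusion.** If $\lambda\le C_0$, composing (A.1) and (A.2) gives $|S(t,t')|\lesssim Re^{-c\mathcal D}$. This is the second bound of the lemma.

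For the first bound, take $C_1\ge2C_0$ and suppose that $\chi(t')\ne1$. If $[t',t]$ misses $I$, apply (A.1). Otherwise $t'$ precedes $I$, and $|\tau(t')|\ge C_1\Lambda/\ell\ge2R$. Then

$$\mathcal D\ge\tfrac13\ell^3\big(|\tau(t')|^3-R^3\big)\ge\tfrac14C_1^3\Lambda^3.$$

Since $R\lesssim\nu^{-1/3}$, we obtain $Re^{-c\mathcal D/2}\lesssim1$ for large $C_1$. The first bound follows after halving $c$.

For the third bound there are three cases. If $0\in I$, use (A.2) and then (A.1). If $I$ is a nonempty subset of $(0,\infty)$, then $R\le\langle\xi/k\rangle\le\langle\xi\rangle$, and the second bound applies. In the remaining case, (A.1) applies directly. ∎

## References

[1] C. Bardos, C. Sulem, P.-L. Sulem, Longtime dynamics of a conductive fluid in the presence of a strong magnetic field, Trans. Amer. Math. Soc. 305 (1988).

[2] J. Bedrossian, P. Germain, N. Masmoudi, On the stability threshold for the 3D Couette flow in Sobolev regularity, Ann. of Math. 185 (2017).

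[3] Y. Cai, Z. Lei, Global well-posedness of the incompressible magnetohydrodynamics, arXiv:1605.00439.

[4] P. Chen, Z. Zhang, The stability threshold for Boussinesq equations around stratified Couette flow with unequal viscosity and thermal diffusivity on $\mathbb T\times\mathbb R^2$, arXiv:2609.29916.

[5] M. Coti Zelati, A. Del Zotto, K. Widmayer, Stability of viscous three-dimensional stratified Couette flow via dispersion and mixing, preprint (2024).

[6] M. Coti Zelati, A. Del Zotto, K. Widmayer, On the stability of viscous three-dimensional rotating Couette flow, preprint (2025).

[7] M. Dolce, Stability threshold of the 2D Couette flow in a homogeneous magnetic field using symmetric variables, arXiv:2308.12589.

[8] J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, Comm. Pure Appl. Math. 18 (1965).

[9] L.-B. He, L. Xu, P. Yu, On global dynamics of three dimensional magnetohydrodynamics: nonlinear stability of Alfvén waves, arXiv:1603.08205.

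[10] F. Jiang, X. Ren, Y. Zhou, On global-in-time solutions of incompressible MHD equations with small Alfvén numbers, arXiv:2604.23735.

[11] M. Li, C. Sun, C. Wang, D. Wei, Z. Zhang, Transition threshold for the Navier-Stokes-Coriolis system at high Reynolds numbers, arXiv preprint (November 2025).

[12] T. Liang, J. Wu, X. Zhai, Linear growth and nonlinear stability of two-dimensional MHD Couette flow with vertical dissipation, arXiv:2609.04584.

[13] K. Liss, On the Sobolev stability threshold of 3D Couette flow in a uniform magnetic field, Comm. Math. Phys. 377 (2020); arXiv:1812.11540.

[14] Y. Rao, Z. Zhang, R. Zi, Stability threshold of Couette flow for the 3D MHD equations, J. Funct. Anal. (2025).

[15] L. N. Trefethen, A. E. Trefethen, S. C. Reddy, T. A. Driscoll, Hydrodynamic stability without eigenvalues, Science 261 (1993).

[16] F. Wang, L. Xu, Z. Zhang, The stability threshold for 3D MHD equations around Couette with rationally aligned magnetic field, SIAM J. Math. Anal. 58 (2026); arXiv:2505.19822.

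[17] D. Wei, Z. Zhang, Transition threshold for the 3D Couette flow in Sobolev space, Comm. Pure Appl. Math. 74 (2021).

[18] J. Wu, T. Yu, N. Zhu, Stability threshold of Couette flow for two-dimensional MHD equations on the infinite channel, arXiv:2611.20571.
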